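\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{exas}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\a{\alpha}
\def\b{\beta}
\def\ep{\varepsilon}
\def\l{\lambda}
\def\Re{\operatorname{Re}}
\def\Bes{\mathcal{B}}
\def\Bq{{\Bes_0}}
\def\LT{\mathcal{LM}}
\def\lt{\mathcal{L}}

\begin{document}

\title[The Besov calculus via Yosida approximation]
{The Besov algebra calculus for semigroup generators via Yosida approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Batty, Gomilko and Tomilov on the
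functional calculus for the analytic Besov algebra of the half-plane.
Composition with Yosida's approximations maps that algebra homomorphically
into the Hille--Phillips algebra, and the calculus is obtained from the
Hille--Phillips calculus as a single strong limit, by dominated convergence.
No reproducing formula, shift semigroup or spectral decomposition is needed.
Compatibility with the holomorphic calculi, the Convergence Lemma, and the
spectral inclusion and mapping theorems are also proved.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space
$X$. The Hille--Phillips (HP-) calculus defines $f(A)$ for $f$ in the algebra
$\LT$ of Laplace transforms of bounded measures on $\R_+$, and it bounds
$\|f(A)\|$ by the total variation of the measure. For many generators there is
a better bound, which can be read off from $f$ itself. It involves the algebra
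$\Bes$ of holomorphic functions $f$ on the right half-plane $\C_+$ for which
\[
\|f\|_\Bq := \int_0^\infty m_f(\a)\,d\a<\infty, \qquad \text{where}\quad
m_f(\a):=\sup_{\b\in\R}|f'(\a+i\b)|,
\]
normed by $\|f\|_\Bes:=\|f\|_\infty+\|f\|_\Bq$. For $f\in\Bes$, $x\in X$ and
$x^*\in X^*$, Batty, Gomilko and Tomilov \cite{BGT} put
\begin{multline}\label{def}
\langle f(A)x,x^*\rangle := f(\infty)\langle x,x^*\rangle \\
-\frac2\pi\int_0^\infty \a\int_\R
\langle(\a-i\b+A)^{-2}x,x^*\rangle\, f'(\a+i\b)\,d\b\,d\a ,
\end{multline}
and they proved the following result \cite[Theorem 1.1]{BGT}.

\begin{thm}\label{main}
Suppose that $-A$ generates a bounded $C_0$-semigroup on a Hilbert space $X$,
or a sectorially bounded holomorphic $C_0$-semigroup on a Banach space $X$.
\begin{enumerate}[\rm a)]
\item The map $\Phi_A:f\mapsto f(A)$ given by \eqref{def} is an algebra
homomorphism of $\Bes$ into $L(X)$, and $\|f(A)\|\le\gamma_A\|f\|_\Bes$,
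where $\gamma_A$ is the constant in \eqref{gsf} below.
\item $\Phi_A$ is a proper extension of the HP-calculus, and it agrees with
the sectorial and half-plane holomorphic calculi.
\item $\Phi_A$ satisfies a Convergence Lemma and the spectral inclusion
theorem. In the holomorphic case it satisfies the spectral mapping theorem.
\end{enumerate}
\end{thm}

The precise meanings of b) and c) are given in Proposition \ref{compat} and
Theorems \ref{conv} and \ref{spec}, which cover the corresponding statements
in \cite[Sections 4.3--4.5]{BGT}. The theorem grew out of Peller's work on
power bounded operators \cite{Peller} and the estimates of White \cite{White},
Vitse \cite{Vitse} and Haase \cite{Haase} for semigroups.

The norm-estimate in a) is easy. The difficulty is that \eqref{def} produces
only an operator from $X$ to $X^{**}$, and it gives no sign of being
multiplicative. Both matters are settled on $\LT$ by the HP-calculus, but
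$\LT$ is not dense in $\Bes$. In \cite{BGT} the gap is crossed in two stages,
using Arveson's spectral subspaces for the shifts on $\Bes$, and then an
approximate unit together with the Paley--Wiener theorem and Bohr's
inequality. The most direct earlier constructions known to us are those of
Batty, Gomilko, Kobos and Tomilov \cite{BGKT} and Gomilko and Tomilov
\cite{GT}. They replace the spectral theory by arguments based on the
reproducing formula for $\Bes$, which is the scalar case of \eqref{def} and
has to be established beforehand (see \cite[Section 2]{BGT2} for a proof by
Green's formula). On Hilbert spaces, Arnold and Le Merdy \cite{ALM} obtained a
calculus for a larger algebra from the theory of Fourier multipliers on $H^1$.

The proof given here needs none of these tools. We approximate $f$ by changing
its variable:
\begin{equation}\label{yos}
Y_nf:=f\circ\psi_n,\qquad \psi_n(z):=\frac1n+\frac{nz}{n+z},\qquad n\ge1.
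\end{equation}
A Taylor expansion shows that $Y_nf\in\LT$, and dominated convergence in
\eqref{def} shows that $(Y_nf)(A)\to f(A)$ strongly. Since
$Y_n(fg)=(Y_nf)(Y_ng)$, part a) follows at once. The same limit yields the
spectral inclusion, and compatibility with the holomorphic calculi on domains
within $\C_+$. The reproducing formula becomes a corollary.

The functions $nz/(n+z)$ are those used by Yosida \cite{Yosida} to construct
semigroups, and similar approximations are familiar for sectorial operators
\cite[Chapter 2]{HaaseB}. Here they take the part played on the unit disc by
polynomial approximation, which makes the discrete calculus easy to set up
\cite{Peller}, \cite{BS}. Our contribution is to show that they suffice for
the construction on the half-plane (Proposition \ref{approx} and Theorem
\ref{hom}). Some of the remaining arguments are short ones which are already
known. We credit them where they occur and give them in full, so that no
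result about $\Bes$ is taken from the literature.

\subsection*{Notation}
We write $\R_+=[0,\infty)$, $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ and
$r_a(z)=(z+a)^{-1}$. For a function $f$ on $\C_+$, the symbol $f(\infty)$
stands for $\lim_{\Re z\to\infty}f(z)$. The Laplace transform is denoted by
$\lt$, and $M(\R_+)$ is the convolution algebra of bounded Borel measures on
$\R_+$. The space $X$ is complex and non-zero, it is regarded as a closed
subspace of $X^{**}$, and $L(X)$ is its algebra of bounded operators.

\section{The Besov algebra and an approximation}

\subsection{The algebra $\Bes$}
Only the following elementary facts are needed (cf.\ \cite[Section 2.2]{BGT}).

\begin{lemma}\label{basic}
Let $f\in\Bes$.
\begin{enumerate}[\rm1.]
\item $m_f(\a)=\sup_{\Re z\ge\a}|f'(z)|<\infty$ for all $\a>0$. In particular,
$m_f$ is non-increasing.
\item $f(\infty)$ exists, and $f$ has a bounded continuous extension to
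$\overline\C_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Averaging $f'$ over the disc with centre $z$ and radius $(\Re z)/2$ gives
$|f'(z)|\le 4\|f\|_\Bq/(\pi\Re z)$. So $f'$ is bounded on $\{\Re z\ge\a\}$,
and the maximum principle for a half-plane applies.

\noindent 2. The limit $c:=\lim_{t\to\infty}f(z+t)$ exists because $m_f$ is
integrable. It is independent of $z\in\C_+$, because
$|f(z+t)-f(w+t)|\le|z-w|\,m_f(t)\to0$. Thus
\[
f(z)=c-\int_0^\infty f'(z+t)\,dt, \qquad
|f(z)-c|\le\int_{\Re z}^\infty m_f(t)\,dt .
\]
So $f$ is bounded and $f(\infty)=c$. As $|f'(z+t)|\le m_f(t)$, the first
integral is a continuous function of $z\in\overline\C_+$.
\end{proof}

The inequality $m_{fg}\le\|f\|_\infty m_g+\|g\|_\infty m_f$ now shows that
$\Bes$ is a normed algebra.

\subsection{The Hille--Phillips algebra}
The space $\LT$ is a Banach algebra in the norm
$\|\lt\mu\|_{\rm HP}:=\|\mu\|$. If $f=\lt\mu$, then
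$f'(z)=-\int te^{-tz}\,d\mu(t)$, and
\begin{equation}\label{lm}
\|f\|_\Bq\le\int_0^\infty\int_{\R_+}te^{-\a t}\,d|\mu|(t)\,d\a\le\|\mu\|,
\qquad f(\infty)=\mu(\{0\}).
\end{equation}
Hence $\LT\subset\Bes$. An example from \cite[Section 3]{BGT3} shows that the
inclusion is proper.

\begin{exa}\label{strict}
Let $f(z)=e^{-z}(1+z)^i$. Then $m_f(\a)\le2e^{\pi/2}e^{-\a}$, so $f\in\Bes$.
If $f$ were equal to $\lt\mu$ with $\mu\in M(\R_+)$, then by Fubini's theorem
and dominated convergence the means
\[
\frac1s\int_0^s e^{i\b}f(i\b)\,d\b=\frac{(1+is)^{1+i}-1}{(1+i)\,is}
\]
would tend to $\mu(\{1\})$ both as $s\to\infty$ and as $s\to-\infty$. However
their moduli tend to $e^{-\pi/2}/\sqrt2$ and $e^{\pi/2}/\sqrt2$, respectively.
So $f\notin\LT$.
\end{exa}

\subsection{Yosida approximation}
We can now prove the result on which the construction rests.

\begin{prop}\label{approx}
Let $f\in\Bes$, and let $Y_nf$ be given by \eqref{yos}.
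\begin{enumerate}[\rm1.]
\item $Y_nf\in\LT$. More precisely, on $\overline\C_+$,
\begin{equation}\label{series}
Y_nf=\sum_{k=0}^\infty c_{n,k}\,(nr_n)^k, \qquad\text{where}\quad
\sum_{k=0}^\infty|c_{n,k}|<\infty.
\end{equation}
\item $\|Y_nf\|_\infty\le\|f\|_\infty$. Moreover $Y_nf\to f$ pointwise on
$\overline\C_+\cup\{\infty\}$, and $(Y_nf)'\to f'$ pointwise on $\C_+$.
\item There is an integrable function $m:(0,\infty)\to\R_+$ such that
$m_{f-Y_nf}\le m$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Put $a_n=n+1/n$, so that $\psi_n=a_n-n\cdot nr_n$. The Taylor series of $f$
at $a_n$ converges to $f$ on the disc of radius $a_n>n$, and $|nr_n|\le1$ on
$\overline\C_+$. This gives \eqref{series} with
$c_{n,k}=(-n)^kf^{(k)}(a_n)/k!$. Since $nr_n$ is the Laplace transform of the
probability measure $ne^{-nt}\,dt$, the series converges in $\LT$.

\noindent 2. This holds because $\psi_n(\overline\C_+)\subset\C_+$,
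$\psi_n(z)\to z$, $\psi_n'(z)\to1$ and $(Y_nf)(\infty)=f(a_n)$.

\noindent 3. Let $\Re z=\a>0$, and put $s=n\a/(n+\a)<\a$. From
$|n+z|\ge n+\a$ we obtain
\begin{equation}\label{bern}
\Re\psi_n(z)\ge n-\frac{n^2}{n+\a}=s,\qquad
|\psi_n'(z)|\le\frac{n^2}{(n+\a)^2}=\frac{s^2}{\a^2}.
\end{equation}
By the chain rule and Lemma \ref{basic}(1),
\[
m_{Y_nf}(\a)\le\frac{s^2m_f(s)}{\a^2}
\le\frac2{\a^2}\int_0^s t\,m_f(t)\,dt
\le\frac2{\a^2}\int_0^\a t\,m_f(t)\,dt=:w(\a).
\]
Reversing the order of integration gives
$\int_0^\infty w(\a)\,d\a=2\|f\|_\Bq$, so we may take $m=m_f+w$.
\end{proof}

Inequalities like \eqref{bern} hold for all Bernstein functions, and they are
used for a different purpose in \cite[Section 3.5]{BGT}.

\section{The functional calculus}

\subsection{Construction}
Throughout this section, $-A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$
on a Banach space $X$ with $K:=\sup_{t\ge0}\|T(t)\|<\infty$, and
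$R:=(1+A)^{-1}$. We assume that there is a constant $\gamma_A$, taken as small
as possible, such that
\begin{equation}\label{gsf}
\frac{2\a}{\pi}\int_\R|\langle(\a+i\b+A)^{-2}x,x^*\rangle|\,d\b
\le\gamma_A\|x\|\,\|x^*\|
\end{equation}
for all $\a>0$, $x\in X$ and $x^*\in X^*$. This is the condition of Gomilko
\cite{Gom} and Shi and Feng \cite{SF}, and it defines the class of operators
treated in \cite[Section 4]{BGT}. We recall why it holds in both cases of
Theorem \ref{main}.

\begin{exas}\label{classes}
1. Let $X$ be a Hilbert space. By Plancherel's theorem,
\[
\int_\R\|(\a+i\b+A)^{-1}x\|^2\,d\b
=2\pi\int_0^\infty e^{-2\a t}\|T(t)x\|^2\,dt\le\frac{\pi K^2}{\a}\|x\|^2,
\]
and likewise for $A^*$. Moving one resolvent across the inner product and
using the Cauchy--Schwarz inequality gives \eqref{gsf} with
$\gamma_A\le2K^2$.

\noindent 2. If the semigroup is sectorially bounded and holomorphic, then
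$M:=\sup_{z\in\C_+}\|z(z+A)^{-1}\|$ is finite. The integrand in \eqref{gsf}
is at most $M^2(\a^2+\b^2)^{-1}\|x\|\,\|x^*\|$, so $\gamma_A\le2M^2$.
\end{exas}

By \eqref{gsf}, the integral in \eqref{def} converges absolutely for every
$f\in\Bes$. It defines an operator $f(A):X\to X^{**}$, depending linearly on
$f$, with
\begin{equation}\label{bound}
\|f(A)\|\le|f(\infty)|+\gamma_A\|f\|_\Bq.
\end{equation}
We first identify this operator when $f\in\LT$, by the calculation in
\cite[Lemma 4.2]{BGT}.

\begin{lemma}\label{hp}
If $f=\lt\mu$ with $\mu\in M(\R_+)$, then $f(A)x=\int_{\R_+}T(t)x\,d\mu(t)$
for all $x\in X$. Thus the restriction of $\Phi_A$ to $\LT$ is the
HP-calculus, and it is a homomorphism into $L(X)$.
\end{lemma}

\begin{proof}
Let $u(t)=\langle T(t)x,x^*\rangle$. For $\a>0$ the function
\[
G_\a(\b):=\langle(\a-i\b+A)^{-2}x,x^*\rangle
=\int_0^\infty e^{i\b t}\,te^{-\a t}u(t)\,dt
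\]
is integrable, by \eqref{gsf}. So Fourier inversion gives
$\int_\R G_\a(\b)e^{-i\b t}\,d\b=2\pi te^{-\a t}u(t)$ for every $t\ge0$.
Insert $f'(z)=-\int te^{-tz}\,d\mu(t)$ in \eqref{def}. Fubini's theorem
applies by \eqref{lm} and \eqref{gsf}, and it yields
\begin{align*}
\langle f(A)x,x^*\rangle
&=\mu(\{0\})u(0)+\int_{(0,\infty)}
\Big(\int_0^\infty4\a t^2e^{-2\a t}\,d\a\Big)u(t)\,d\mu(t)\\
&=\int_{\R_+}u(t)\,d\mu(t).
\end{align*}
The semigroup law turns convolutions of measures into products of operators,
which gives the last assertion.
\end{proof}

\begin{thm}\label{hom}
For every $f\in\Bes$,
\begin{equation}\label{lim}
\big\|\big(f(A)-(Y_nf)(A)\big)R^2\big\|\to0
\qquad\text{and}\qquad (Y_nf)(A)\to f(A)\ \text{strongly}.
\end{equation}
The map $\Phi_A$ is an algebra homomorphism of $\Bes$ into $L(X)$, and
$\|\Phi_A\|\le\gamma_A$.
\end{thm}

\begin{proof}
For fixed $\a>0$, the operators $\l(\l+A)^{-1}R=R-(\l+A)^{-1}(I-R)$ are
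uniformly bounded on the line $\Re\l=\a$. Squaring, we have
\[
\|(\a-i\b+A)^{-2}R^2\|\le\frac{C_\a}{\a^2+\b^2},\qquad
C_\a:=\Big(K+\frac{K(1+K)}{\a}\Big)^2.
\]
Let $h_n=f-Y_nf$, and let $m$ be as in Proposition \ref{approx}(3). Apply
\eqref{def} to the function $h_n$ and the vector $R^2x$. The inner integral
can be estimated either by \eqref{gsf} or by the last inequality. Hence the
norm of $h_n(A)R^2:X\to X^{**}$ is at most
\[
K^2|h_n(\infty)|+\int_0^\infty\min\left\{\gamma_AK^2m(\a),\;
\frac{2\a C_\a}{\pi}\int_\R\frac{|h_n'(\a+i\b)|}{\a^2+\b^2}\,d\b\right\}d\a .
\]
By Proposition \ref{approx}, $h_n(\infty)\to0$, $h_n'\to0$ pointwise, and
$|h_n'(\a+i\b)|\le m(\a)$. By dominated convergence, first in $\b$ and then in
$\a$, it follows that $\|h_n(A)R^2\|\to0$.

The operators $h_n(A)$ are uniformly bounded, by \eqref{bound} and the
integrability of $m$, and $R^2$ has dense range. Therefore
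$(Y_nf)(A)x\to f(A)x$ in the norm of $X^{**}$, for every $x\in X$. Since
$Y_nf\in\LT$, Lemma \ref{hp} shows that $(Y_nf)(A)x\in X$, and so
$f(A)\in L(X)$. For $f,g\in\Bes$, the same lemma gives
\[
(Y_n(fg))(A)=(Y_nf\cdot Y_ng)(A)=(Y_nf)(A)\,(Y_ng)(A).
\]
Taking strong limits of these bounded sequences, we obtain $(fg)(A)=f(A)g(A)$.

Finally, \eqref{bound} for $f(z)=e^{-tz}$ says that $\|T(t)\|\le\gamma_A$ for
all $t>0$. So $\gamma_A\ge1$, and then \eqref{bound} gives
$\|\Phi_A\|\le\gamma_A$.
\end{proof}

This proves part a) of Theorem \ref{main}. By Lemma \ref{hp} and Example
\ref{strict}, $\Phi_A$ is a proper extension of the HP-calculus.

\begin{rems}
1. By \eqref{series},
\begin{equation}\label{opseries}
(Y_nf)(A)=\sum_{k=0}^\infty c_{n,k}\,n^k(n+A)^{-k}
\end{equation}
in operator norm. This is the Taylor series of $f$ at $n+1/n$, evaluated at
the bounded operator $A_n:=n^{-1}I+nA(n+A)^{-1}$. So $f(A)$ is the strong
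limit of the Riesz--Dunford operators $f(A_n)$. For $f(z)=e^{-tz}$ this is
Yosida's formula for the semigroup.

\noindent 2. When $X=\C$ and $A$ is multiplication by $z\in\overline\C_+$,
\eqref{lim} shows that the value of \eqref{def} is $f(z)$. This is the
reproducing formula of \cite[Proposition 2.20]{BGT}.
\end{rems}

\subsection{Compatibility with the holomorphic calculi}
We recall the definitions from \cite[Section 2.3]{HaaseB} and \cite{BHM}. Each
calculus is specified by a domain $\Omega$, a contour $\Gamma$ oriented
downwards, and an algebra $\mathcal P_0$ of holomorphic functions $h$ on
$\Omega$.
\begin{enumerate}
\item[(S)] $A$ is sectorial of angle $\omega\le\pi/2$, $\Omega=\Sigma_\theta$
and $\Gamma=\partial\Sigma_{\theta'}$, where $\omega<\theta'<\theta<\pi$. The
functions satisfy $|h(z)|\le C\min(|z|^\ep,|z|^{-\ep})$ for some $C,\ep>0$.
\item[(H)] $(z-A)^{-1}$ exists and is uniformly bounded for $\Re z\le b$,
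$\Omega=\{\Re z>a\}$ and $\Gamma=\{\Re z=c\}$, where $a<c<b$. The functions
satisfy $h(z)=O(|z|^{-1-\ep})$ as $|z|\to\infty$, for some $\ep>0$.
\end{enumerate}
In each case
\[
\Psi_A(h):=\frac1{2\pi i}\int_\Gamma h(z)(z-A)^{-1}\,dz,\qquad h\in\mathcal P_0,
\]
defines a homomorphism which is independent of $\Gamma$. It has the natural
values on rational functions, and $\Psi_A(hr_\l)=\Psi_A(h)(\l+A)^{-1}$ when
$-\l\notin\overline\Omega$. In case (S) it is extended to
$\mathcal P:=\mathcal P_0\oplus\C1\oplus\C r_1$ by $\Psi_A(1)=I$ and
$\Psi_A(r_1)=R$; in case (H) we put $\mathcal P:=\mathcal P_0$. A
\emph{regulariser} for a holomorphic function $f$ on $\Omega$ is a function
$e\in\mathcal P$ such that $ef\in\mathcal P$ and $\Psi_A(e)$ is injective. If
there is one, then $\Psi_A(f):=\Psi_A(e)^{-1}\Psi_A(ef)$, independently of
$e$. Thus $\Psi_A(f)=f(A)$ as soon as
\begin{equation}\label{reg}
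\Psi_A(ef)=\Psi_A(e)f(A)
\end{equation}
for some regulariser $e$. The next result covers the four situations in
\cite[Propositions 4.9--4.11]{BGT}. Its second part uses the argument which is
attributed there to a referee, and which rests on \cite[Section 3.3]{HaaseB}.

\begin{prop}\label{compat}
Let $f\in\Bes$, and let $\Omega$ be as in {\rm(S)} or {\rm(H)}.
\begin{enumerate}[\rm1.]
\item Suppose that $\Omega\subset\C_+$ and, in case {\rm(S)}, that $A$ is
injective. Then $\Psi_A(f)$ is defined, and $\Psi_A(f)=f(A)$.
\item Suppose that $\Omega\supsetneq\C_+$, that $f$ extends holomorphically to
$\Omega$, and that $\Psi_A(f)$ is defined. Then $\Psi_A(f)=f(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $e(z)=z(1+z)^{-2}$ in case (S), and $e(z)=(1+z)^{-2}$ in case (H). Then
$\Psi_A(e)$ is $AR^2$ or $R^2$, so $e$ is a regulariser for every bounded
holomorphic function $g$ on $\C_+$. Moreover
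$\|\Psi_A(eg)\|\le\int_\Gamma|g|\,d\nu$, where
$d\nu=|e(z)|\,\|(z-A)^{-1}\|\,|dz|$ is a finite measure. The identity
\eqref{reg} holds for the functions $r_n^k$, and hence for $Y_nf$, by
\eqref{series} and \eqref{opseries}. Now let $n\to\infty$, using Proposition
\ref{approx}(2) and bounded convergence on the left, and \eqref{lim} on the
right.

\noindent 2. Choose $\Gamma$ with $\theta'>\pi/2$ or $c<0$, respectively, and
let $h\in\mathcal P_0$. Then $\int_\Gamma|h(z)|\,|\Re z|^{-1}\,|dz|<\infty$,
so
\[
k(t):=-\frac1{2\pi i}\int_\Gamma h(z)e^{tz}\,dz
\]
belongs to $L^1(\R_+)$. For $\Re z<0$ we have
$(z-A)^{-1}x=-\int_0^\infty e^{tz}T(t)x\,dt$, so Fubini's theorem gives
$\Psi_A(h)x=\int_0^\infty k(t)T(t)x\,dt$. The same calculation in Cauchy's
formula $h(w)=\frac1{2\pi i}\int_\Gamma h(z)(z-w)^{-1}\,dz$ gives $h=\lt k$ on
$\C_+$. By Lemma \ref{hp}, $\Psi_A(h)=h(A)$, and this extends by linearity to
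all $h\in\mathcal P$. For any regulariser $e$ of $f$, \eqref{reg} therefore
reads $(ef)(A)=e(A)f(A)$, which holds by Theorem \ref{hom}.
\end{proof}

\subsection{The Convergence Lemma}
As was observed in \cite[Lemma 8.1]{BGT2}, the Convergence Lemma reduces to an
estimate for functions once the calculus is known to be multiplicative.

\begin{thm}\label{conv}
Let $(f_n)_{n\ge1}$ be a bounded sequence in $\Bes$ which converges pointwise
on $\C_+$ to a function $f$. Suppose that, for each $r>0$,
\begin{equation}\label{ui}
\lim_{\delta\to0+}\,\sup_{n\ge1}\int_0^\delta
\sup_{|\b|\le r}|f_n'(\a+i\b)|\,d\a=0.
\end{equation}
Then $f\in\Bes$ and $f_n(A)\to f(A)$ strongly. If $g\in\Bes$ and $g(z)\to0$ as
$|z|\to\infty$ in $\C_+$, then $\|(f_ng)(A)-(fg)(A)\|\to0$.
\end{thm}

\begin{proof}
By Vitali's theorem, $f_n\to f$ and $f_n'\to f'$ locally uniformly. Hence
$m_f\le\liminf m_{f_n}$, and $f\in\Bes$ by Fatou's lemma. Subtracting $f$
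preserves the hypotheses, so let $f=0$. Put $C=\sup_n\|f_n\|_\Bes$. For $r>0$
the product rule gives
\begin{multline*}
\|f_ng\|_\Bq\le\int_0^\infty\sup_{\b\in\R}|(f_ng')(\a+i\b)|\,d\a\\
+\|g\|_\infty\int_0^r\sup_{|\b|\le r}|f_n'(\a+i\b)|\,d\a
+C\sup_{|z|\ge r}|g(z)|.
\end{multline*}
For fixed $\a$, Cauchy's estimate shows that $g'(\a+i\b)\to0$ as
$|\b|\to\infty$. So the first integrand tends to $0$ as $n\to\infty$, and it
is dominated by $Cm_g$. The second integral tends to $0$, by \eqref{ui} on
$(0,\delta)$ and uniform convergence on $[\delta,r]$. The last term is small
when $r$ is large. Thus $\|f_ng\|_\Bq\to0$, and $\|(f_ng)(A)\|\to0$ by
\eqref{bound}, as $(f_ng)(\infty)=0$.

For $g=r_1$ this says that $\|f_n(A)R\|\to0$. Strong convergence follows,
since $\|f_n(A)\|\le C\gamma_A$ and $R$ has dense range.
\end{proof}

\begin{rem}
In \cite[Theorem 4.13]{BGT} it is assumed that $g'\in H^1(\C_+)$ and
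$g(\infty)=0$. Such functions are covered by Theorem \ref{conv}. Indeed,
Hardy's inequality \cite[p.198]{Duren} says that $g'=\lt k$, where
$\int_0^\infty|k(t)|\,t^{-1}\,dt<\infty$. So $g$ is the Laplace transform of
the integrable function $-k(t)/t$. It therefore lies in $\Bes$, and it tends
to $0$ as $|z|\to\infty$ by the Riemann--Lebesgue lemma.
\end{rem}

\subsection{Spectral inclusion and mapping theorems}
We use characters of a commutative Banach algebra, as in
\cite[Chapter XVI]{HP} and \cite[Theorem 4.17]{BGT}. The norm convergence in
\eqref{lim} allows them to be evaluated on $f(A)$ directly.

\begin{thm}\label{spec}
Let $f\in\Bes$ and $\l\in\overline\C_+$.
\begin{enumerate}[\rm1.]
\item If $Ax=\l x$, then $f(A)x=f(\l)x$. If $A^*x^*=\l x^*$, then
$f(A)^*x^*=f(\l)x^*$.
\item $f(\sigma(A))\subset\sigma(f(A))$.
\item If the semigroup is sectorially bounded and holomorphic, then
\[
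\sigma(f(A))\cup\{f(\infty)\}=f(\sigma(A))\cup\{f(\infty)\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
1. Both statements hold for $Y_nf$, by \eqref{series} and \eqref{opseries}.
They pass to $f$ by \eqref{lim} and Proposition \ref{approx}(2).

\noindent 2. Let $\mathcal A$ be the bicommutant of
$\{(z+A)^{-1}:z\in\C_+\}$ in $L(X)$. This commutative unital Banach algebra is
strongly closed, so it contains $f(A)$, by \eqref{opseries} and \eqref{lim}.
It is also closed under inverses, so the spectrum in $L(X)$ of any
$S\in\mathcal A$ is the set of values $\chi(S)$ of the characters $\chi$ of
$\mathcal A$. Recall from \cite[Theorem IV.1.13]{EN} that
$\sigma(R)\setminus\{0\}=\{(1+\l)^{-1}:\l\in\sigma(A)\}$. In view of the
resolvent identity $(z+A)^{-1}(I+(z-1)R)=R$, each character is therefore of
one of two kinds:
\begin{enumerate}[\rm(i)]
\item for some $\l\in\sigma(A)$, $\chi((z+A)^{-1})=(z+\l)^{-1}$ for all
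$z\in\C_+$;
\item $\chi((z+A)^{-1})=0$ for all $z\in\C_+$.
\end{enumerate}
Moreover, every $\l\in\sigma(A)$ occurs in (i). In that case
$\chi((Y_nf)(A))=(Y_nf)(\l)$ by \eqref{opseries}, and \eqref{lim} gives
\[
\chi(f(A))\,\chi(R)^2=\lim_{n\to\infty}(Y_nf)(\l)\,\chi(R)^2=f(\l)\,\chi(R)^2 .
\]
As $\chi(R)\ne0$, we conclude that $f(\l)=\chi(f(A))\in\sigma(f(A))$.

\noindent 3. With $M$ as in Examples \ref{classes}, the continuous
$\mathcal A$-valued function $\a(\a-i\b+A)^{-2}f'(\a+i\b)$ has norm at most
$M^2\a\,m_f(\a)/(\a^2+\b^2)$, which is integrable over $\C_+$. So \eqref{def}
holds as a Bochner integral in $\mathcal A$, and $\chi(f(A))=f(\infty)$ for
every character of the kind (ii). Together with the calculation for (i), this
gives $\sigma(f(A))\subset f(\sigma(A))\cup\{f(\infty)\}$. The reverse
inclusion in the statement follows from (2).
\end{proof}

This completes the proof of Theorem \ref{main}.

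\end{document}
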